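# High energy gravitational scattering: the critical radius in the point-like limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** The reduced action of Amati, Ciafaloni and Veneziano is studied at impact parameter $b\neq0$, without azimuthal averaging, for two sources of width $\epsilon$. Marchesini and Onofri found numerically a critical radius which they extrapolated to $0.445\,b$ for point sources. We prove that for $\epsilon\to0$ the fields near each source follow an exactly solvable flow in the logarithm of the distance, and that this flow loses ellipticity in a finite time. The critical radius, defined either by bounded convergence of the perturbative series or by the closing of the spectral gap of the iteration, then behaves as $1.1648\,b/\sqrt{\ln(b/\epsilon)}$, with a constant given in closed form. In particular it vanishes in the point-like limit. The critical exponents and amplitudes of this limit are also obtained.

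## 1. Introduction

We consider the scattering of two massless particles in the reduced-action model of Amati, Ciafaloni and Veneziano (ACV) [1]. The elastic phase is the on-shell value of a two-dimensional action, whose coupling is the square of the gravitational radius $R=2G\sqrt s$. The central question is how far in $R/b$ the perturbative solution extends.

With axial symmetry the field equations are ordinary differential equations. For a particle and a ring one finds $R_{\rm crit}=2^{1/2}3^{-3/4}b$ [1]. Veneziano and Wosiek treated general coaxial beams [3,4], and observed that overlapping Gaussian beams become supercritical when one width goes to zero. Tunneling and rescattering were studied in [5,6]. Recent work on multi-H diagrams [7] concerns logarithms of the energy.

For two separated particles, the determination of reference is, to our knowledge, still the numerical one of Marchesini and Onofri [2]. They smeared the sources into Gaussians of variance $\sigma=\epsilon^2$, solved the equations by iteration, and extrapolated in powers of $\sigma/b^2$. This gave $R_{\rm crit}\approx0.445\,b$, with a square-root singularity.

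Here we solve the same problem analytically for $\epsilon\to0$. The dependence on $\epsilon$ turns out to be logarithmic:

$$
\lim_{\epsilon\to0}\ \frac{R_{\rm crit}^2}{b^2}\,\ln\frac b\epsilon\;=\;4\int_0^1\frac{(1-m^2)\,dm}{(1+4m^2-m^4)^2}\;=\;1.3567\ldots \tag{1.1}
$$

Theorem 2 proves this for two definitions of $R_{\rm crit}$, both given in sec. 2. The cause is the tidal field of one particle acting on the singular field of the other, an effect absent in the axial case. Classical renormalization near point sources is a familiar idea [8]. What is new is the flow for this model, its solution, and the control of all corrections to it.

Sec. 2 fixes the model and the definitions. In sec. 3 we solve the flow and prove that the fields follow it. Sec. 4 contains the critical radius, the comparison with [2] and the critical behaviour.

## 2. The model

As in [1,2], rescattering and the infrared-singular polarization are omitted. The field equations are

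$$
\Delta a_\pm=-2t_\pm+\kappa\,S_{\phi,a_\pm},\qquad \Delta^2\phi=-S_{a_+,a_-},\qquad \kappa=2\pi^2R^2, \tag{2.1}
$$

where $S_{f,f'}=\Delta f\,\Delta f'-\partial_i\partial_jf\,\partial_i\partial_jf'$. The sources $t_\pm$ are normalized Gaussians of width $\epsilon$ centred at $x_\pm=(\pm b/2,0)$. We put

$$
L=\ln\frac b\epsilon,\qquad g=\frac{R^2}{4b^2},\qquad \tau=gL,
$$

and set $b=1$ in the proofs. The coupling may be complex.

A tilde denotes the cofactor of a $2\times2$ matrix, and $X:Y=X_{ij}Y_{ij}$. Let

$$
u_\pm=\nabla a_\pm,\qquad A_\pm=D^2a_\pm,\qquad F=\kappa D^2\phi,\qquad \Gamma=1-\tilde F .
$$

The cofactor of a Hessian is divergence free, so (2.1) reads

$$
\operatorname{div}(\Gamma u_\pm)=\Gamma:A_\pm=-2t_\pm,\qquad \Delta\operatorname{tr}F=-\kappa\operatorname{div}(\tilde A_-u_+). \tag{2.2}
$$

**The iteration.** Write $u_\pm=u^0_\pm+v_\pm$, where the superscript $0$ denotes the solution at $\kappa=0$. The iteration of [2] is the map

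$$
\mathcal N:\qquad v_\pm\leftarrow\Pi(\tilde Fu_\pm),\qquad F\leftarrow\kappa\,\Sigma(u_+\otimes u_-). \tag{2.3}
$$

Here $\Pi=\nabla\Delta^{-1}\operatorname{div}$ and $\Sigma(u_+\otimes u_-)=-D^2\Delta^{-2}S_{a_+,a_-}$. Both are Fourier multipliers of degree zero, since $S_{a_+,a_-}$ is a double divergence of terms of $u_+\otimes u_-$.

Let $\mathcal B$ be the space of triples $(v_+,v_-,F)$, with $v_\pm$ curl free and $F$ a Hessian, with norm $\sum_{i\le3}\|\langle x\rangle^i\nabla^i\cdot\|$. Here $\langle x\rangle=1+|x|$ and $\|\cdot\|$ is the $L^2$ norm. This norm controls products and the suprema of $\langle x\rangle|f|$ and $\langle x\rangle^2|\nabla f|$. Multipliers of degree zero are bounded in it, as one sees in Fourier space. Thus $\mathcal N$ is a polynomial map of $\mathcal B$.

At $\kappa=0$ the derivative $\mathcal N'$ is nilpotent. The implicit function theorem gives a fixed point analytic near $\kappa=0$, which we call the *perturbative solution*. Following [2], $\lambda_0$ denotes the spectral radius of $\mathcal N'$ at the solution.

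**The critical radius.** Marchesini and Onofri characterize the transition in two ways: as the nearest singularity in the complex $\kappa$ plane, and as the point where $\lambda_0$ reaches 1. We make these precise as follows.

- $R^{\rm conv}_\Lambda$ is the supremum of the $R$ such that, in the disc $|\kappa|<2\pi^2R^2$, the perturbative series converges in $\mathcal B$ and its sum obeys $\|F\|_\infty\le\Lambda$.
- $R^{\rm stab}_\delta$ is the supremum of the $R$ up to which the perturbative solution can be continued, for real coupling, with $\lambda_0\le1-\delta$.

**Two identities.** Let $\mathbb D_\pm$ be the discs of radius $1/2$ around $x_\pm$. Let $\chi$ be a smooth cutoff supported in $\mathbb D_+$ and equal to 1 on the concentric disc of radius $1/4$. With $\nabla^\perp=(\partial_2,-\partial_1)$ one has $\tilde A_-u_+-\tilde A_+u_-=\nabla^\perp(u_+\wedge u_-)$. Hence

$$
\nabla F=-\kappa\,\Theta V,\qquad V(a_+,a_-)=\chi\tilde A_-u_++(1-\chi)\tilde A_+u_-+(u_+\wedge u_-)\nabla^\perp\chi, \tag{2.4}
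$$

where $\Theta=\nabla^3\Delta^{-2}\operatorname{div}$ again has degree zero.

Next, let $E$ be symmetric and divergence free, and let $E:D^2a=f_0$. Then $\xi=\partial_k\partial_la$ satisfies

$$
\operatorname{div}(E\nabla\xi)=\partial_k\big(\partial_lf_0-\partial_lE:D^2a\big)-\operatorname{div}(\partial_kE\,\nabla\partial_la). \tag{2.5}
$$

## 3. Solution by a flow in the transverse scale

### 3.1 The flow

Near $x_+$ the matrices $1-F$ and $\pi A_-$ will be shown to vary slowly with the logarithm of the distance. Their values $P$ and $H$ obey

$$
P'=8\Big\langle n\otimes n\,\frac qp\Big\rangle,\qquad H'=-8\Big\langle n\otimes n\,\frac{q^2}{p^2}\Big\rangle,\qquad P(0)=1,\quad H(0)=\operatorname{diag}(1,-1). \tag{3.1}
$$

Here $p=n\cdot\tilde Pn$ and $q=n\cdot\tilde Hn$. The average is over $n=(\cos\vartheta,\sin\vartheta)$, and the prime is $d/d\tau$.

To solve (3.1), put

$$
P=\operatorname{diag}(p_1,p_2)=w\operatorname{diag}\big((1-m)^2,(1+m)^2\big),\qquad H=h\operatorname{diag}(p_1,-p_2).
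$$

With $z=e^{2i\vartheta}$ we have $p=w(1+mz)(1+m/z)$. For real $m$, also $q/p=-h\operatorname{Re}\frac{z+m}{1+mz}$. Expanding in $z$ gives

$$
\Big\langle\frac qp\Big\rangle=-hm,\qquad \Big\langle\frac qp\cos2\vartheta\Big\rangle=-\frac h2(1-m^2),
$$
$$
\Big\langle\frac{q^2}{p^2}\Big\rangle=\frac{h^2}2(1+m^2),\qquad \Big\langle\frac{q^2}{p^2}\cos2\vartheta\Big\rangle=\frac{h^2}2m(1-m^2).
$$

In terms of $T=p_1+p_2=2w(1+m^2)$ and $J=p_2-p_1=4wm$, the flow becomes

$$
T'=-8hm,\quad J'=4h(1-m^2),\quad (hJ)'=4h^2(1+m^2),\quad (hT)'=-4h^2m(1-m^2). \tag{3.2}
$$

Let $Q=1+4m^2-m^4$. Substitution shows that all four equations are solved by

$$
m'=\frac{Q^2}{1-m^2},\qquad \frac{w'}w=-\frac{2mQ(3-m^2)}{1-m^2},\qquad h=wQ, \tag{3.3}
$$

with $m(0)=0$ and $w(0)=1$. These imply $h'=2mQh$. Integrating,

$$
\tau=\int_0^m\frac{1-y^2}{Q(y)^2}\,dy=\frac{11m-3m^3}{20\,Q}+\frac3{20}\int_0^m\frac{3-y^2}{Q(y)}\,dy,
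$$
$$
h=Q^{1/2}\left[\frac{1-(\sqrt5-2)m^2}{1+(\sqrt5+2)m^2}\right]^{1/(2\sqrt5)}.
$$

The flow ends at $m=1$, where $p_1=0$ and ellipticity is lost. With $\nu=(1+\sqrt5)/2$, this happens at

$$
\tau_*=\frac1{10}+\frac{3}{20\sqrt5}\Big[\nu^{5/2}\arctan\nu^{3/2}-\nu^{-5/2}\operatorname{artanh}\nu^{-3/2}\Big]=0.33918\ldots \tag{3.4}
$$

There $h=h_*=2\nu^{-2/\sqrt5}\approx1.3005$, and nearby

$$
1-m=4\sqrt{\tau_*-\tau}+O(\tau_*-\tau). \tag{3.5}
$$

On $[0,\tau_*]$ we have $T\le2$ and $p_1'=-2h(1+2m-m^2)<0$. The operator norm of $1-P$ is therefore $1-p_1$, and it increases strictly from 0 to 1.

The solution extends to complex $\tau$. Indeed

$$
\frac{Q^2}{1-m^2}=1+9m^2+23m^4+15m^6+\frac{16m^8}{1-m^2},
$$

so $m(\tau)$ has non-negative Taylor coefficients. By Pringsheim's theorem it is analytic for $|\tau|<\tau_*$, with $|m(\tau)|\le m(|\tau|)<1$. By (3.3), $w$ is analytic and nonzero in this disc. Hence $p\ne0$, and (3.1) holds there by analytic continuation. Since $|h'/h|\le12$, (3.2) shows that

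$$
\Lambda_0=\sup_{|\tau|<\tau_*}|1-P(\tau)|<\infty .
$$

Define

$$
r_\pm=\sqrt{|x-x_\pm|^2+\epsilon^2},\qquad d=\min(r_+,r_-),\qquad \ell=\max\big(0,\ln(1/d)\big)\in[0,L].
$$

**Theorem 1.** *Fix $\tau_1<\tau_*$. For all sufficiently small $\epsilon$ the perturbative series converges in $\mathcal B$ for $|\tau|\le\tau_1$. As $\epsilon\to0$, uniformly in this disc,*

$$
\sup_{\mathbb R^2}\big|1-F-P(g\ell)\big|\to0,\qquad \sup_{\mathbb D_\pm}\Big|A_\mp-A^0_\mp-\tfrac1\pi\big(H(g\ell)-H(0)\big)\Big|\to0. \tag{3.6}
$$

*Moreover $\lambda_0\to1-p_1(\tau)$ uniformly for $\tau\in[0,\tau_1]$.*

The rest of this section is the proof.

### 3.2 Analytic details

We first study an arbitrary fixed point in $\mathcal B$, with $|\tau|\le\tau_1$, which satisfies

$$
\|1-F-P(g\ell)\|_\infty\le\eta,\qquad \sup r_\pm^2|A_\pm|\le M. \tag{H}
$$

Note that $|\kappa|=O(1/L)$. The constant $M$ is fixed in sec. 3.5. Constants $C$, and those implied by $\lesssim$, may depend on $\tau_1$ and $M$, but never on $\epsilon$ or $\kappa$.

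To fix $\eta$, observe that

$$
\frac{\tilde P}{w(1-m^2)}=\operatorname{diag}\Big(\frac{1+m}{1-m},\frac{1-m}{1+m}\Big)
$$

has entries in a compact subset of the right half-plane. Let $c(x)$ be a large constant times $w(1-m^2)$, evaluated at $g\ell(x)$. For small $\eta$, depending only on $\tau_1$, (H) gives

$$
\|1-\Gamma/c\|_\infty\le1-\delta_0 \tag{3.7}
$$

for some $\delta_0>0$. We also take $\eta$ so small that $p\ne0$ for all matrices within $2\eta$ of the trajectory.

Both $c$ and $1/c$ are bounded. Since $\ell$ is bounded in BMO uniformly in $\epsilon$, we have $\|c\|_{\rm BMO}\lesssim|\kappa|$. On each ball $B(x,d(x)/2)$ the matrix $\Gamma/c(x)$ is strongly elliptic, so the usual interior $L^2$ and Schauder estimates apply [11].

We use three results of harmonic analysis.

1. Multipliers of degree zero, smooth away from the origin, are Calderón–Zygmund operators. They are bounded on $L^p$ for $1<p<\infty$, and on $L^2(W_0dx)$ for every Muckenhoupt weight $W_0\in A_2$ [9].
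2. Their commutator with a function $c$ has norm at most $C\|c\|_{\rm BMO}$ on $L^2(W_0dx)$ [10]. In both cases the bound depends on $W_0$ only through its $A_2$ constant.
3. An operator of norm $\le1$ on $L^2$ and $\le C$ on $L^2(W_0dx)$ has norm $\le C^{2\gamma}$ on $L^2(W_0^{2\gamma}dx)$, for $0\le\gamma\le1/2$ (Stein–Weiss [9]).

The weights we need are

$$
W=1,\qquad Y_\rho=\min(r_\pm/\rho,\rho/r_\pm)^\gamma,\qquad W_\theta=d^\theta\langle x\rangle^{\gamma-\theta}\quad(0<\theta\le\gamma).
$$

Each has the form $W_0^\gamma$, with $W_0$ in a bounded subset of $A_2$. This is because $|x-x_0|^{\pm1}\in A_2$, and minima, maxima and geometric means preserve $A_2$.

The next lemma perturbs an $L^2$ bound by interpolation, in the manner of Meyers [12].

**Lemma 1.** *Let $E$ satisfy (3.7) in place of $\Gamma$, with a function $c$ having the properties above. For small $\gamma$ and $\epsilon$, the following hold for all these weights, with constants independent of $M$.*

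*(a) If $v$ is curl free, $Wv\in L^2$ and $\operatorname{div}(Ev)=\operatorname{div}f$, then $\|Wv\|\le C\|Wf\|$.*

*(b) Let $\operatorname{div}(E\nabla\xi)=\operatorname{div}f$ in $\mathbb D_+$, and let $\Omega=\{1/4<|x-x_+|<1/2\}$. Then*

$$
\|W\nabla(\chi\xi)\|\le C\big(\|Wf\|_{\mathbb D_+}+\|W\xi\|_\Omega+\|W\nabla\xi\|_\Omega\big).
$$

*Proof.* (a) We have $\Pi v=v$ and $\Pi(Ev)=\Pi f$. Therefore

$$
v=\Pi\big((1-E/c)v\big)+c^{-1}\big(\Pi f-[\Pi,c]\,c^{-1}Ev\big).
$$

Since $\Pi$ is an orthogonal projection, the first term has weighted norm at most $C^{2\gamma}(1-\delta_0)\|Wv\|$. For small $\gamma$ this is at most $(1-\delta_0/2)\|Wv\|$. The commutator term is $O(|\kappa|)\|Wv\|$. Both can be absorbed on the left.

(b) Write $E\nabla\xi-f=\nabla^\perp\zeta$, with $\zeta$ of zero mean on $\Omega$. Then

$$
\operatorname{div}\big(E\nabla(\chi\xi)\big)=\operatorname{div}\big(\chi f-\zeta\nabla^\perp\chi+\xi E\nabla\chi\big).
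$$

Apply (a) and Poincaré's inequality on $\Omega$, where $W$ is comparable to a constant. ∎

**Lemma 2.** *Assume (H) and let $\epsilon$ be small. Then:*

*(a) For all $i\ge0$,*

$$
|u_\pm|\lesssim r_\pm^{-1},\qquad |\nabla^iA_\pm|\le C_i\,r_\pm^{-2}d^{-i},\qquad |\nabla^{i+1}F|\le C_i\,|\kappa|\,d^{-1-i}\langle x\rangle^{-1}.
$$

*In particular $|F|\lesssim|\kappa|(1+\ell)/\langle x\rangle$.*

*(b) $|\nabla A_\mp|\lesssim(|\kappa|+r_\pm^\gamma)/r_\pm$ on $\mathbb D_\pm$.*

*(c) $|A_\pm|\le M_0/d^2$, with $M_0$ independent of $M$.*

*(d) $A_\pm-A^0_\pm\to0$ as $\epsilon\to0$, uniformly on compact sets not containing $x_+$ or $x_-$.*

*Proof.* (a) Integrating $A_\pm$ from infinity along rays issuing from $x_\pm$ bounds $u_\pm$. By (2.4), $|V|\lesssim d^{-1}\langle x\rangle^{-2}$.

Fix $x$, and split $V$ into its parts inside and outside $B(x,d(x)/2)$. The kernel of $\Theta$ is $O(|x-y|^{-2})$. So on the ball of half that radius the outer part contributes $O(d^{-1}\langle x\rangle^{-1})$ to $\Theta V$, and each derivative costs a factor $1/d$. The inner part obeys the same bound in $L^4$ mean.

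By Morrey's inequality $\Gamma$ is Hölder continuous on the scale $d$. Apply the Schauder estimate to $\Gamma:A_\pm=-2t_\pm$, after subtracting from $a_\pm$ its affine Taylor polynomial at $x$. The source obeys $|\nabla^it_\pm|\le C_ir_\pm^{-2-i}$, so we obtain the scaled Hölder bound for $A_\pm$. It passes to $V$, and then to $\nabla F$ by the same splitting. Thus $\Gamma$ has gained a derivative, and induction gives (a).

(b) By (2.5), $\xi=\partial_k\partial_la_-$ solves $\operatorname{div}(\Gamma\nabla\xi)=\operatorname{div}f$ with $|f|\lesssim|\kappa|/r_++1$ on $\mathbb D_+$. Use Lemma 1(b) with the weight $Y_\rho$ centred at $x_+$, for $\epsilon\le\rho\le1/8$. The right-hand side is $O(|\kappa|+\rho^\gamma)$. This bounds $\nabla A_-$ in $L^2$ on the region $r_+\sim\rho$. By (a), $f$ satisfies the corresponding scaled Hölder bound, so the Schauder estimate gives the pointwise one. For $r_+\ge1/8$, use (a). The disc $\mathbb D_-$ is treated by symmetry.

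(c) We have $\operatorname{div}(\Gamma u_\pm)=\operatorname{div}u_\pm^0$ and $\|Y_\rho u^0_\pm\|\le C$. Lemma 1(a) bounds $u_\pm$ in $L^2$ on $r_\pm\sim\rho$, independently of $M$. On $B(x,d/2)$ the scaled $C^1$ variation of $\Gamma$ is $O(|\kappa|)$, which is less than 1 for small $\epsilon$. So the Schauder constants are independent of $M$ too.

(d) From $v_\pm=\Pi(\tilde Fu_\pm)$ and (a) we get $\|Y_1v_\pm\|\lesssim|\kappa|$. Interpolate with the derivative bounds in (a). ∎

### 3.3 Derivation of the flow

**Lemma 3.** *The limits (3.6) hold uniformly over all fixed points satisfying (H).*

*Proof.* Suppose first that $|\kappa|\le L^{-2}$, or restrict to the region $\ell\le2\sqrt L$. Then $g\ell\to0$, and $F\to0$ by Lemma 2(a). By Lemma 2(b), $A_\mp$ varies by $O(d_0^\gamma+|\kappa|\ell)$ between the circle $r_\pm=d_0$ and a point inside it. Use Lemma 2(d), and let first $\epsilon\to0$ and then $d_0\to0$. This gives (3.6) in these cases.

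The same gradient bounds show that $F$ and $A_\mp$ vary by $o(1)$ across the core $\ell\ge L-2\sqrt L$, and across each annulus $j\le\ell\le j+1$ with $j\ge\sqrt L$.

We may therefore assume $|\kappa|\ge L^{-2}$. For a fixed unit vector $e_1$, it remains to follow

$$
X_j=(P_j,H_j)=(1-F,\ \pi A_-)(x_++e^{-j}e_1),\qquad \sqrt L\le j\le L-\sqrt L .
$$

Let $\beta$ be the vector field of (3.1). We claim that, uniformly in $j$,

$$
X_{j+1}-X_j=g\big(\beta(X_j)+o(1)\big). \tag{3.8}
$$

Take any sequence of solutions and indices with $\epsilon\to0$. Pass to a subsequence on which $X_j$ converges to some $(P,H)$. With $x=x_++e^{-j}y$, put

$$
U(y)=e^{-j}u_+(x),\qquad \Psi(y)=\frac{1-F(x)-P_j}{\kappa},\qquad B(y)=\frac{\pi A_-(x)-H_j}{\kappa}.
$$

On bounded sets of $y$ we have $r_+^\gamma/|\kappa|\to0$. By Lemma 2, $|U|$, $|\nabla\Psi|$ and $|\nabla B|$ are then at most $C/|y|$, and $|\nabla U|\le C/|y|^2$. Also $\Psi(e_1)=B(e_1)=0$. A further subsequence converges locally uniformly for $y\ne0$, and in $L^{3/2}_{\rm loc}(\mathbb R^2)$.

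The limit $U$ is a gradient, and the limits $\Psi$ and $B$ are Hessians. Since $\epsilon e^j\to0$, equations (2.2) give, as distributions on the whole plane,

$$
\operatorname{div}(\tilde PU)=-2\delta^2(y),\qquad \Delta\operatorname{tr}\Psi=\tfrac1\pi\operatorname{div}(\tilde HU),\qquad \tilde P:B+\tilde H:\Psi=0 .
$$

For the last equation, subtract from $\Gamma:A_-=-2t_-$ its value at $y=e_1$ and divide by $\kappa$. The source term disappears because $t_-$ is exponentially small there.

For $k\ne0$ and $n=k/|k|$, the Fourier transforms are therefore

$$
\hat U=\frac{2ik}{k^2\,p},\qquad \hat\Psi=\frac2\pi\,\frac{n\otimes n}{k^2}\,\frac qp,\qquad \hat B=-\frac2\pi\,\frac{n\otimes n}{k^2}\,\frac{q^2}{p^2}.
$$

These formulas determine $U$, $\nabla\Psi$ and $\nabla B$ completely. Indeed, terms supported at $k=0$ would add polynomials, which the bound $C/|y|$ excludes.

The Fourier transform of $y\cdot\nabla\Psi$ is $-\operatorname{div}_k(k\hat\Psi)=-2\pi\langle k^2\hat\Psi\rangle\,\delta^2(k)$, and likewise for $B$. Hence

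$$
y\cdot\nabla\Psi=-\frac1{\pi^2}\Big\langle n\otimes n\,\frac qp\Big\rangle,\qquad y\cdot\nabla B=\frac1{\pi^2}\Big\langle n\otimes n\,\frac{q^2}{p^2}\Big\rangle .
$$

Integrate from $y=e_1$ to $y=e^{-1}e_1$ and use $\kappa=8\pi^2g$. This proves (3.8) along the subsequence, and hence in general.

Equation (3.8) is Euler's scheme for (3.1), run for a total time at most $\tau_1$. Its initial value tends to $(P(0),H(0))$. By (H) it stays in a bounded neighbourhood of the trajectory on which $\beta$ is Lipschitz. The discrete Gronwall inequality gives $X_j-(P,H)(gj)\to0$ uniformly. The argument at $x_-$ is the same. ∎

### 3.4 The linearized iteration

**Lemma 4.** *Assume (H) and fix $\eta'>0$. Let $\mu=1$, or let $|\mu|\ge\|F\|_\infty+\eta'$. For small $\epsilon$, uniformly in $\mu$, the number $\mu$ is not an eigenvalue of $\mathcal N'$.*

*Proof.* For $\kappa=0$ the operator is nilpotent, so let $\kappa\neq0$. The matrix $E=1-\tilde F/\mu$ satisfies the hypothesis of Lemma 1, with $c=1$ in the second case. Here $\gamma$ and the constants may depend on $\eta'$.

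An eigenvector $(\nabla\alpha_+,\nabla\alpha_-,\Phi)$ obeys

$$
\operatorname{div}(E\nabla\alpha_\pm)=\mu^{-1}\operatorname{div}(\tilde\Phi u_\pm),\qquad \nabla\Phi=-\frac\kappa\mu\,\Theta\big[V(\alpha_+,a_-)+V(a_+,\alpha_-)\big]. \tag{3.9}
$$

Take $\theta=N|\kappa|$, where $N\ge1$ will be large and $\epsilon$ is so small that $\theta\le\gamma$. Put $X=\|W_\theta\nabla\Phi\|$, which is finite. The norms $\|W_\theta\nabla\alpha_\pm\|$ are finite too, because $\mu\nabla\alpha_\pm=\Pi(\tilde F\nabla\alpha_\pm+\tilde\Phi u_\pm)$ and both $F$ and $u_\pm$ are $O(1/|x|)$. The constants below do not depend on $N$.

*Hardy inequalities.* Integrating $\operatorname{div}\big((x-x_+)r_+^{2\theta-2}\big)\ge2\theta r_+^{2\theta-2}$ against $|f|^2$ gives

$$
\theta\,\|r_+^{\theta-1}f\|\le\|r_+^\theta\nabla f\| \tag{3.10}
$$

for compactly supported $f$. Use (3.10) near each source, the analogous inequality with exponent $\gamma$ for $|x|\ge2$, and Poincaré's inequality in between. Since $W_\gamma\lesssim W_\theta$, we obtain

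$$
\|W_\theta\Phi/d\|\lesssim X/\theta,\qquad \|W_\gamma\Phi/d\|\lesssim X. \tag{3.11}
$$

*First derivatives.* Lemma 1(a), with $|u_\pm|\lesssim1/d$, gives

$$
\|W_\theta\nabla\alpha_\pm\|\lesssim X/\theta,\qquad \|W_\gamma\nabla\alpha_\pm\|\lesssim X .
$$

Interior estimates for $E:D^2\alpha_\pm=\mu^{-1}\tilde\Phi:A_\pm$ then give

$$
\|W_\gamma\,d\,D^2\alpha_\pm\|_{d\ge1/8}+\|\nabla^3\alpha_\pm\|_\Omega\lesssim X .
$$

*Second derivatives near the other source.* Let $Z=\|W_\theta D^2\alpha_-/r_+\|_{\mathbb D_+}$. By (2.5) and Lemma 2, $\xi=\partial_k\partial_l\alpha_-$ solves $\operatorname{div}(E\nabla\xi)=\operatorname{div}f$ in $\mathbb D_+$, with

$$
|f|\lesssim\frac{|\kappa|}{r_+}|D^2\alpha_-|+|\nabla\Phi|+\frac{|\kappa|+r_+^\gamma}{r_+}|\Phi| .
$$

By (3.11), $\|W_\theta f\|_{\mathbb D_+}\lesssim|\kappa|Z+X$. Lemma 1(b) and (3.10) give $\theta Z\lesssim|\kappa|Z+X$. For large $N$ this means $Z\lesssim X/\theta$. The same bound holds for $\alpha_+$ on $\mathbb D_-$.

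*Conclusion.* By (2.4), these estimates bound every term in the square bracket of (3.9) by $CX/\theta$, in the norm with weight $W_\theta$. Therefore

$$
X\le C|\kappa|X/\theta=CX/N .
$$

For $N>C$ we get $X=0$. Hence $\Phi=0$, and then $\nabla\alpha_\pm=0$. ∎

### 3.5 Continuation up to $R_{\rm crit}$

We first note a Fredholm property. The $F$ component of $\mathcal N'$ is compact. Indeed, its gradient is $-\kappa\Theta(\tilde A_-\nabla\alpha_++\tilde A_+\nabla\alpha_-)$, so it gains a derivative, and the factors $u_\pm$ make it gain decay at infinity.

The rest of $1-\mathcal N'/\mu$ is triangular. Its diagonal blocks are the identity and $v\mapsto\Pi(Ev)$. The latter is bounded below in the norm of $\mathcal B$, by Lemma 1(a) with $W=1$ and interior estimates. It is therefore invertible whenever it can be deformed to the identity through such operators. For $|\mu|\ge\|F\|_\infty+\eta'$ we deform by letting $\mu\to\infty$. For $\mu=1$ we deform along a branch of solutions that satisfies (H) and starts at $\kappa=0$.

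In both cases $\mu-\mathcal N'$ has index zero. By Lemma 4 it is invertible.

*Proof of Theorem 1.* Where $r_\mp\ge1/8$ we have $d\ge r_\pm/9$, so Lemma 2(c) gives $r_\pm^2|A_\pm|\le81M_0$. Where $r_\mp\le1/8$, Lemma 3 bounds $r_\pm^2|A_\pm|$ by a constant depending only on $\tau_1$. Choose $M$ larger than twice both constants and twice $\sup r_\pm^2|A^0_\pm|$. Then, for small $\epsilon$, (H) implies (H) with $\eta/2$ and $M/2$.

Fix such an $\epsilon$ and move along a ray from $\tau=0$, where (H) holds. Consider the set of points, with $|\tau|\le\tau_1$, up to which the perturbative solution continues and satisfies (H).

This set is open. Indeed $1-\mathcal N'$ is invertible, and both quantities in (H) are continuous on $\mathcal B$.

It is also closed. At fixed $\epsilon$, Lemma 2(a) gives $|\nabla^iu_\pm|\le C_i(\epsilon)\langle x\rangle^{-1-i}$. So the products $u_+\otimes u_-$ form a precompact set in the norm of $\mathcal B$, and by (2.3) so do $F$ and $v_\pm$. A limit point is a fixed point satisfying (H), and the implicit function theorem applies to it.

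The solution thus continues analytically along every ray, and is analytic in the disc. Applying this with a slightly larger $\tau_1$ proves convergence of the series. Lemma 3 gives (3.6).

The invertibility of $\mu-\mathcal N'$ gives $\lambda_0\le\|F\|_\infty+\eta'$. For the opposite bound, take $\nabla\alpha_+$ proportional to $\nabla(\chi_0e^{ik\cdot x})$, with $\chi_0$ supported near a point $x_0$ and $|k|\to\infty$ in the direction $n$. These are approximate eigenvectors of $\mathcal N'$ with eigenvalue $n\cdot\tilde F(x_0)n$. For real coupling $F$ is real and symmetric, so $\lambda_0\ge\|F\|_\infty$. Finally, $\|F\|_\infty\to1-p_1(\tau)$ by (3.6) and the monotonicity shown in sec. 3.1. ∎

## 4. Results

**Theorem 2.** *For every fixed $\Lambda>\Lambda_0$,*

$$
\lim_{\epsilon\to0}\frac{(R^{\rm conv}_\Lambda)^2}{b^2}\ln\frac b\epsilon=4\tau_* . \tag{4.1}
$$

*For every $\delta\in(0,1)$, let $\tau_\delta$ be the solution of $p_1(\tau_\delta)=\delta$. Then*

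$$
\lim_{\epsilon\to0}\frac{(R^{\rm stab}_\delta)^2}{b^2}\ln\frac b\epsilon=4\tau_\delta, \tag{4.2}
$$

*and $\tau_\delta\to\tau_*$ as $\delta\to0$.*

*Proof.* Theorem 1 shows that the lower limit in (4.1) is at least $4\tau_*$.

Suppose that, along some sequence $\epsilon\to0$, the series converges with $\|F\|_\infty\le\Lambda$ on a disc $|\tau|<\tau_2$ with $\tau_2>\tau_*$. The functions $(F_{11}-F_{22})(x_+)$ are then analytic and uniformly bounded on this disc. By (3.6) they converge to $J(\tau)$ for $|\tau|<\tau_*$. By Vitali's theorem $J$ extends analytically through $\tau_*$. This is impossible, since (3.2) and (3.5) give $J'\sim32h_*\sqrt{\tau_*-\tau}$.

Equation (4.2) follows from the uniform convergence $\lambda_0\to1-p_1$ and the strict monotonicity of $p_1$. ∎

Both definitions therefore lead to

$$
R_{\rm crit}\simeq\frac{1.1648\,b}{\sqrt{\ln(b/\epsilon)}}. \tag{4.3}
$$

For any fixed $R>0$, the perturbative solution ceases to satisfy either criterion once the sources are narrow enough.

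**Leading logarithms.** By Cauchy's formula, Theorem 1 also gives the leading power of $L$ at every order in $R^2$. They sum to

$$
F_{11}(x_\pm)\to1-p_1(\tau)=2\tau+2\tau^2+4\tau^4+\cdots .
$$

The first term can be checked against the H-diagram field of ACV, eq. (2.14) of [1]. At distance $r$ from a source, and at angle $\vartheta$ to the impact parameter, that field is $\Delta\phi\simeq(1-\cos2\vartheta)/(2\pi^2b^2)$. Its angular part forces a term $r^2\cos2\vartheta\,\ln(b/r)/(8\pi^2b^2)$ in $\phi$. Hence $F_{11}\simeq(R^2/2b^2)\ln(b/r)$, which is $2\tau$ at $r=\epsilon$.

**Comparison with the numerical value.** Taken at face value, (4.3) falls below $0.445\,b$ only for $b/\epsilon\gtrsim10^3$. The typical lattice of [2], with 256 sites per side, cannot resolve such a ratio, and a fit in powers of $\sigma/b^2$ cannot represent a logarithm. Our result is thus compatible with the data of [2] at moderate widths. It shows that their value does not persist as $\sigma\to0$.

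**The axially symmetric case.** Inside a ring the field of the ring is constant, so $H=0$ at the central particle. This is a fixed point of (3.1), and no logarithm arises. The comparison with the exact axial solution, used in [2] to validate the numerics, is therefore insensitive to the effect found here.

### 4.1 Critical behaviour

We now take $\epsilon\to0$ at fixed real $\tau$, and then let $\tau\to\tau_*$. In this subsection $R_{\rm crit}$ means (4.3), so that $\tau/\tau_*=R^2/R^2_{\rm crit}$.

**Spectral properties.** By (3.5) the anisotropy $m$ has a square-root singularity. The spectral gap is quadratic in $1-m$, so it closes linearly:

$$
1-\lambda_0\to p_1\simeq4h_*(\tau_*-\tau)\simeq3.53\,\Big(1-\frac R{R_{\rm crit}}\Big). \tag{4.4}
$$

This differs from the square-root closing observed in [2] at moderate widths. The gap is set by short waves at the centre of each source, where the component of $\Gamma$ orthogonal to the impact parameter tends to zero.

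**Classical action.** The action whose stationary points solve (2.1) can be written as

$$
\frac{\mathcal A}{2\pi Gs}=\int t_+a^0_-+\int\Big(-\tfrac12v_+\cdot v_-+\tfrac12u_+\cdot\tilde Fu_--\frac{(\operatorname{tr}F)^2}{4\kappa}\Big).
$$

The second integral converges on $\mathcal B$. The Coulomb phase is contained in the first and is independent of $\sigma$.

By stationarity, only the explicit dependence on $\sigma$ contributes to $\partial_\sigma\mathcal A$. Using $\partial_\sigma t_\pm=\frac12\Delta t_\pm$ and $\partial_\sigma u^0_\pm=-\nabla t_\pm$, we find

$$
\frac{\partial}{\partial\sigma}\frac{\mathcal A}{2\pi Gs}=\frac12\int\big(t_+\Delta a_-+t_-\Delta a_+\big)\ \longrightarrow\ \frac{\operatorname{tr}H(\tau)}{\pi b^2}=-\frac{hJ}{\pi b^2}.
$$

The limit follows from (3.6), the Gaussian tails being controlled by (H). At $\tau_*$ we have $J=h_*$, so (3.2) and (3.5) give

$$
hJ=h_*^2\Big[1-8(\tau_*-\tau)+\tfrac{64}3(\tau_*-\tau)^{3/2}+O\big((\tau_*-\tau)^2\big)\Big]. \tag{4.5}
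$$

The exponent $3/2$ found for the action in [1,2,3] thus reappears, with an exact amplitude, in the response of the phase to the size of the sources.

## 5. Conclusions

We have determined the point-like limit of the critical radius of the ACV equations for two separated sources, with no symmetry reduction. The expansion parameter near the particles is $(R^2/b^2)\ln(b/\epsilon)$. Its critical value is $4\tau_*$, given by (3.4), and the fields below it are given by (3.6).

The lower bound on the radius of convergence is unconditional. The upper bounds use the fixed bound $\Lambda$ or the fixed margin $\delta$. We have not excluded that, at fixed $\epsilon$, the solution continues beyond $\tau_*$ while violating these conditions. Nor have we computed the corrections to (4.3) at finite $\epsilon$.

All of this concerns the reduced model. For $R\ll b$ the loss of ellipticity occurs at a distance $b\exp[-(4\tau_*+o(1))\,b^2/R^2]$ from each particle. String effects and the omitted terms may well matter there, so (4.3) should not be read as a collapse threshold of general relativity. Any finite value of $R_{\rm crit}/b$ extracted from these equations by the criteria of sec. 2 requires a finite source size.
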